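# Edge Unfolding Polycube Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every polycube tree unfolds into one non-overlapping piece with cuts along cube edges only. No face is subdivided, and junctions may be adjacent. This answers a question of Damian and Flatland, whose algorithm uses a 4×4 refinement of the faces. The net meets each vertical line in an interval and can be found in linear time.

## 1 Introduction

To *unfold* a polyhedron is to cut its surface so that it lies flat as one non-overlapping piece, called a *net*. For non-convex polyhedra this cannot always be done by cutting edges, even when all faces meet at right angles [1, 2]. Algorithms for orthogonal polyhedra therefore cut along a grid, and usually along a refinement of it. For genus zero the refinement has been lowered from exponential [8] to quadratic [4] to linear [3], and the linear bound also holds in genus at most two [5].

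A *polycube* is built from unit cubes glued face to face, so it comes with its own grid. An *edge unfolding* of a polycube may cut any cube edge on the surface, and nothing else. Whether every polycube of genus zero has one is Problem 64 of The Open Problems Project [12]; see also [15]. The answer is yes for orthotubes [2, 11], for certain one-layer shapes [14], and for polycubes with orthogonally convex layers [9]. It is no if the cuts must form a single path [10].

This paper concerns *polycube trees*, whose cubes are glued in a tree pattern. Edge unfoldings were known for *well-separated* trees, in which no two junction cubes are adjacent [7]. The same hypothesis appears in the 2×1 unfolding of orthographs [13]. Damian and Flatland [6] removed it at the price of dividing each face into sixteen squares, and asked whether refinement can be avoided. We show that it can.

Three ingredients come from earlier work. A monotone path of faces, with other faces hanging above and below it, goes back to Biedl et al. [2]. From [6] we take the recursion that enters and leaves each subtree at its attachment to the parent, and the division into cases by degree. Our two kinds of lane resemble the head-first and hand-first traversals of [6].

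Without refinement, a face cannot serve two parts of the path, so a parent cannot dictate where the path enters and leaves a child. The main new ingredient is a list of entry and exit configurations, depending on the nearby cubes, that is closed under the recursion. Closing the list requires two further devices. The path sometimes visits a cube twice, and a leftover face is sometimes attached sideways into a cell known to be empty.

The proof is a finite case analysis. Each case is a short word, which can be checked with the three rules of Section 4.

## 2 Terminology

A *box* is a unit cube of the integer grid. A *polycube tree* $\mathcal O$ is a finite union of boxes whose surface is a 2-manifold and whose dual graph, in which boxes sharing a face are adjacent, is a tree. A face of a box is *open* if it lies on the surface. As usual, the faces of a net must have disjoint interiors, but cut edges may touch.

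The six directions are $F,K$ (front, back), $L,R$ (left, right) and $T,B$ (top, bottom). The direction opposite to $U$ is $\bar U$. A letter also names the face of a box in that direction.

Root the tree at a leaf. Each other box $A$ is viewed with its parent in direction $F$, and $T,R,B,L$ are then its *side directions*. The face that $A$ shares with its parent is its *neck*. The four edges of the neck are named by the side directions.

- An *arm* of $A$ is a side direction in which $A$ has a child.
- A *shoulder* of $A$ is a side direction in which the parent of $A$ has a neighbor.

The child of $A$ in direction $X$ is $[X]$, and $\alpha_X$ is its set of arms. When discussing $A$, we use the directions of $A$ to name the arms, shoulders and neck edges of $[X]$. Thus the shoulders of $[X]$ are the directions perpendicular to $X$ in which $A$ has a neighbor.

**Lemma 1.** (a) No direction is both an arm and a shoulder of a box. (b) Let $U,V,W$ be pairwise perpendicular. If a box has neighbors in directions $U$ and $V$, at most one of them has a neighbor in direction $W$.

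*Proof.* A violation of (a) gives a 4-cycle of boxes. For (b), suppose $A+U+W$ and $A+V+W$ are both boxes. Then $A+W$ and $A+U+V+W$ are not, since either would close a cycle. So the first two meet along an edge at which the surface is not a manifold. ∎

We use (b) in two forms. A shoulder of $A$ is never an arm of a child in a side direction. Two children in perpendicular directions have no arm in common.

By (a), each neck edge separates an *inner* open face, in the subtree of $A$, from an *outer* open face. At edge $U$ the inner face is the face $U$ of $A$, unless $U$ is an arm, when it is the face $F$ of $[U]$. The outer face is the face $U$ of the parent, unless $U$ is a shoulder.

## 3 Column Layouts

Fix a coordinate axis. A *column* with this axis is a sequence of distinct open faces parallel to the axis, in which consecutive faces share an edge parallel to the axis. It flattens to a rectangle of width one. Its two *sides* face the two directions of the axis. A *link* is a unit edge shared by a side of one column and a side of another.

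A *layout* divides the open faces into columns and single faces called *patches*, subject to two conditions.

1. The columns are joined by links into one cyclic chain, and each column has one link on each side.
2. Each patch is attached to a side of a column $C$. When $C$ and the column $C'$ linked to that side are flattened together, the patch lands in the cell just beyond an end of $C'$. Different patches land in different cells.

**Lemma 2.** Cutting a layout at a link that no patch uses gives an edge unfolding whose net meets each vertical line in an interval.

*Proof.* Keep the other links, the edges inside columns, and the edges that attach patches. Cut all remaining edges. The faces now form a tree. Flatten the first column vertically. Since the two links of a column are on opposite sides, the $i$th column lands in the strip $i\le x\le i+1$. That strip contains nothing else, except for at most one patch just beyond each end of the column. ∎

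## 4 Net Connections

### 4.1 Lanes and states

The chain of columns crosses each neck along *lanes* of two kinds.

- A *horizontal lane* $U$ is a link on the neck edge $U$.
- A *vertical lane* $U^V$ is a column crossing the neck edge $U$, whose link inside the subtree faces $V$. Here $V$ is a side direction perpendicular to $U$, and we say that the lane *points* to $V$. The other link of the column is outside the subtree and faces $\bar V$.

A *state* is an unordered pair of lanes on different edges. It is *simple* if at most one lane is vertical, and *horizontal* if neither is. A box *accepts* a state if the open faces of its subtree can be divided into patches and one chain of columns from one lane to the other, as in a layout. We also use a few states $[a,b;\,c,d]$ with four lanes. These ask for one chain from $a$ to $b$ and another from $c$ to $d$.

Some states are accepted only with help from outside the subtree.

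- Face $U$ is *on loan* if the parent is willing to place that face of $A$. The box $A$ may decline.
- There is a *gap at $U$ toward $V$* if lane $U$ is horizontal and the column of its outer face ends at that face in direction $V$. The cell beyond may receive a patch.
- There is a *collar* if $B$ is not a shoulder and the parent's faces $R$ and $B$ are consecutive in one column.

**Lemma 3.** Suppose $A$ has a horizontal lane $R$ at an arm, a second lane at edge $T$, and $T\in\alpha_R$. Then $[R]$ has a gap at $F$ toward $T$.

*Proof.* By Lemma 1, neither $R$ nor $T$ is a shoulder of $A$. So the outer faces of the two lanes are the adjacent faces $R$ and $T$ of the parent. The column of the first has axis $FK$ and a link facing $K$. It cannot contain the second face, because a horizontal lane at $T$ would be a second link facing $K$, and a vertical one would need a different axis. Finally, edge $R$ of the neck of $A$ is edge $F$ of the neck of $[R]$. ∎

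### 4.2 Routes

A *route* lists the open faces and children of $A$ in the order in which the chain meets them. It begins and ends with `F`, which stands for everything outside the subtree. Consecutive symbols are adjacent faces of the cube $A$. A dash is a link, and symbols with no dash between them share a column.

The lanes of $A$ lie on the edges named by the second and the next-to-last symbols. The lanes of a child lie on the edges named by the two symbols beside it. A lane is horizontal exactly when it is written with a dash.

Call a maximal dash-free string of open faces a *block*. A link from a block to the symbol $Y$ is on the side facing $Y$. So the conditions on links become three rules.

- **(R1)** A block with a dash at each end lies between opposite letters.
- **(R2)** A block with just one dash, next to the symbol $Y$, continues into a vertical lane. The lane points to $Y$ if it belongs to $A$, and to $\bar Y$ if it belongs to a child.
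- **(R3)** A column that runs without a dash from `F` to a child points the same way at both necks. One that runs between two children points in opposite directions at their necks.

The faces and neck edges used by a column must also be parallel to its axis.

For example, consider `F-[R]B-K-T-F`. The block `T` lies between $K$ and $F$, and the block `K` lies between $B$ and $T$. The block `B` has its dash next to $K$, so it enters $[R]$ pointing to $F$. This route has state $(R,T)$ and gives $[R]$ the state $(B^F,F)$.

We use three abbreviations.

- "$X$ on $Y$" extends the column of $Y$ by the face $X$.
- Braces enclose faces that all lie in one column. Its link to `F` or to a child may be at whichever of these faces the states require. Any other connection is at the letter written next to it.
- "Lends $U$" offers to continue the column of the face $U$ of $A$ across a child's neck, onto the face $U$ of that child.

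Suppose a route obeys the rules and accounts for each open face of $A$ once. If each child accepts the state it is given, then inserting the children's chains shows that $A$ accepts its state.

## 5 Unfolding Invariants

The invariants list the states that a box accepts, according to its arms. Each is understood up to the eight symmetries of the neck. Among boxes whose only arm is $R$, a *bend* has no child $[K]$ and a *tee* has one.

**(I0) No arms.** Every simple state.

**(I1) One arm $R$.**

- (a) $(R,T)$, $(R,L)$.
- (b) $(R^T,T)$, $(R^T,L)$.
- (c) $(T^R,L)$, $(T^R,B)$, $(L^T,B)$.
- (d) $(T,L)$, if $B$ is a shoulder.
- (e) $(T,B)$, if $T$ is a shoulder and there is a gap at $T$ toward $R$.
- (f) $(T^R,R)$, if face $L$ is on loan.
- (g) $(T^L,R)$, if $T$ is a shoulder or there is a collar.

**(I2) Arms $T,R$.** $(T,R)$, $(T,L)$, $(T,B)$, $(T^R,R)$, $(T^L,L)$, $(T^L,B)$, $(L^T,B)$, $(L^B,T)$.

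**(I3) Arms $L,R$.**

- (a) $(R^T,T)$, some horizontal state, and some simple state containing $T^L$.
- (b) $(R,T)$, if $B$ is a shoulder.
- (c) If $T$ is a shoulder: $(T^L,R)$; at least one of $(R,T)$, $(L,T)$; and at least one of $(R^T,L)$, $(R^T,B)$.

**(I4) Arms $T,R,B$.** $(T,R)$, $(T^R,R)$, $(R^T,T)$, $(T^L,B)$, $(L^T,B)$. If $L$ is a shoulder, also $(T,L)$ and $(T^L,L)$.

**(I5) Four arms.** $(T,B)$, $(T^R,B)$.

**(I6) One arm $R$, auxiliary states.** In (c)–(f), both $T$ and $B$ are assumed to be shoulders.

- (a) For a bend, $(R^B,T^R)$, if face $L$ is on loan.
- (b) For a tee, $(R^T,B)$, if $B$ is a shoulder.
- (c) $(R^T,T^L)$, unless the box is a tee with $\alpha_K\ne\emptyset$ and $B\notin\alpha_K$.
- (d) $[T^L,L^T;\,R^B,B^L]$, in the case excluded in (c).
- (e) $[T^L,L^T;\,R,B]$.
- (f) For a bend, $[T,L^T;\,R,B]$. For a tee, $[T,L;\,R,B]$ and $[T,L;\,R,B^R]$.

Usually a parent needs to know little about a child, because it makes one of six standard requests. Below, $U$ and $V$ are perpendicular side directions.

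| Tag | Request | Condition on the box receiving it |
|---|---|---|
| **p** (plain) | $(U,V)$ | $\bar V$ is a shoulder |
| **a** (away) | $(U^V,\bar V)$ | $U$ is a shoulder |
| **t** (toward) | $(U^V,V)$ | $U$ is an arm, or there are no arms |
| **f** (free) | $(U,*)$, with the second horizontal lane at an arm that the box chooses | $U$ is a shoulder |
| **s** (sliding) | the box chooses $(U^V,V)$, or $(V^{\bar U},\bar U)$ with face $U$ on loan | $\bar V$ is a shoulder |
| **g** (gapped) | $(U,\bar U)$ | $U$ is a shoulder, the arms lie in $\{V,\bar U\}$, and there is a gap at $U$ toward $V$ if $V$ is the only arm |

For a box without arms, the parent makes the choice in **f**.

**Lemma 4.** Let a box satisfy the invariants.

1. It accepts some horizontal state.
2. For every vertical lane it accepts some simple state containing that lane, given a collar when (I1g) is used.
3. If it has a shoulder, it can meet all six requests.

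*Proof.* Parts 1 and 2 are read directly from (I0)–(I5). In part 3, a box without arms uses (I0). A box with a shoulder cannot have four arms, and if it has three then $L$ is its shoulder. The first four requests appear in the invariants as follows.

| | One arm | Arms $T,R$ | Arms $L,R$ | Three arms |
|---|---|---|---|---|
| **p** | (I1a), (I1d) | $(T,R)$, $(T,L)$ | (I3b) | $(T,R)$ |
| **a** | (I1c), (I1g) | $(L^T,B)$, $(L^B,T)$ | (I3c) | $(L^T,B)$ |
| **t** | (I1b) | $(T^R,R)$, $(T^L,L)$ | (I3a) | $(T^R,R)$, $(R^T,T)$, $(T^L,L)$ |
| **f** | (I1a) | $(T,L)$, $(T,B)$ | (I3c) | $(T,L)$ |

For **s**, if $U$ or $V$ is an arm, one of the two states is of type **t**. Otherwise the only arm is $\bar U$, and the second state is (I1f). For **g**, the arm sets $\{\bar U\}$, $\{V,\bar U\}$ and $\{V\}$ are covered by (I1a), (I2) and (I1e). ∎

## 6 Main Result

**Theorem 1.** Every box other than the root satisfies the invariants.

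*Proof.* Use induction on the height of its subtree, so that all its children satisfy the invariants. Up to symmetry, its set of child directions is one of the following.

| Degree | Child directions | Settled by |
|---|---|---|
| 1, 2 | none; $K$; $R$ | Lemmas 5, 6 |
| 3 | $RK$; $TR$; $LR$ | Lemmas 7, 8 |
| 4 | $TRK$; $LRK$; $TRB$ | Lemma 9 |
| 5, 6 | $TRBK$; $TRBL$; $TRBLK$ | Lemma 10 |

Lemma 11 shows that the patches made in these lemmas occupy different cells. ∎

**Theorem 2 (Main result).** Every polycube tree has an edge unfolding. For a tree of $n$ boxes, a net that meets each vertical line in an interval can be computed in $O(n)$ time.

*Proof.* A single cube is trivial. Otherwise the child of the root accepts a horizontal state, by Theorem 1 and Lemma 4. Arrange the five open faces of the root by Case 1.1 or 1.2 below, with its child in the role of `F`. This closes the chain and gives a layout. Patches use only links that lie on necks. Cut a link between two faces of the root and apply Lemma 2.

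The routes are chosen from the root downward. Each choice depends on the given state and on the boxes within a bounded distance, so it takes constant time. ∎

## 7 Unfolding Algorithm

Each table row gives a state of $A$, a route, and the resulting states of the children. A tag or invariant after a child's state says why that child accepts it. A child without arms always accepts a simple state, so the tag matters only when it has arms.

Except below a straight connector (only child $[K]$), every child has a shoulder, so Lemma 4 applies. Every gap needed for the tag **g** is provided by Lemma 3.

### 7.1 Unfolding Degree-1 and Degree-2 Nodes

**Lemma 5.** A box without arms satisfies (I0).

*Proof.* Up to symmetry there are five simple states. A leaf accepts them as follows.

| Case | State | Route |
|---|---|---|
| 1.1 | $(T,B)$ | `F-T-K-B-F`; $L,R$ on $K$ |
| 1.2 | $(T,R)$ | `F-T-K-BR-F`; $L$ on $K$ |
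| 1.3 | $(T^R,B)$ | `FT-RK-B-F`; $L$ on $K$ |
| 1.4 | $(T^R,R)$ | `FTK-R-F`; $B,L$ on $R$ |
| 1.5 | $(T^R,L)$ | `FT-RK-BL-F` |

Now let the only child be $[K]$. The four open faces form a ring.

Given a horizontal state, choose a horizontal state that the child accepts. Split the ring into two arcs, each containing one lane of each state. If the states share an edge, take that face alone as one arc. If not, take two arcs of length two that separate the first pair. These arcs are the two columns.

Given a vertical lane, continue it straight into the child. Put the other three faces in one column, which carries the horizontal lane to any of the other three edges. This also provides the collar. Lemma 4(2) finishes the proof. ∎

**Lemma 6.** A bend satisfies (I1) and (I6).

*Proof.* Here $\alpha_R\subseteq\{T,K,B\}$, and $\alpha_R$ contains no shoulder of $A$.

| Case | State | Route | State of $[R]$ |
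|---|---|---|---|
| 2.1 | $(R,L)$ | `F-[R]-K-L-F`, with $T,B$ on $L$; or `F-[R]-TK-L-F`, with $B$ on $L$; or its mirror image | $(F,*)$ **f** |
| 2.2 | $(R,T)$, $B\notin\alpha_R$ | `F-[R]-K-LT-F`; $B$ on $L$ | $(F,K)$ **g** |
| 2.3 | $(R,T)$, $B\in\alpha_R$ | `F-[R]B-K-T-F`; $L$ on $T$ | $(B^F,F)$ **t** |
| 2.4 | $(T^L,R)$, $B\notin\alpha_R$ | `F-[R]-KB-L-TF` | $(F,K)$ **g** |
| 2.5 | $(T^L,R)$, $B\in\alpha_R$ | `F-[R]B-KL-TF` | $(B^F,F)$ **t** |
| 2.6 | $(R^T,L)$ | `F[R]-BK-L-F`; $T$ on $L$ | $(F^T,B)$ **a** |
| 2.7 | $(R^T,T)$ | `F[R]-B-LK-T-F` | $(F^T,B)$ **a** |
| 2.8 | $(T^R,L)$, $(T^R,B)$ | `FT-[R]-K-{LB}-F` | $(T,K)$ **p** |
| 2.9 | $(L^T,B)$ | `FL-TK-[R]B-F`; or `FL-T-[R]K-B-F`, lending $B$ | $(B^K,K)$ or $(K^T,T)$ **s** |
| 2.10 | $(T^R,R)$ | `F-[R]-{BKT}F`; $L$ on loan | $(F,*)$ **f** |
| 2.11 | $(T,L)$, $\alpha_R\ne\{K\}$ | `F-T[R]-K-L-F`; $B$ on $L$ | $(T^K,K)$ **t** |
| 2.12 | $(T,L)$, $\alpha_R=\{K\}$ | `F-T[R]-BK-L-F` | $(T^K,B)$ (I1c) |
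| 2.13 | $(T,B)$, $B\in\alpha_R$ | `F-TL-K-[R]B-F` | $(B^K,K)$ **t** |
| 2.14 | $(T,B)$, $B\notin\alpha_R$ | `F-T[R]-K-LB-F` | $(T^K,K)$ (I1f) |
| 2.15 | (I6a) | `F[R]-TF`; $K,B$ on $T$; $L$ on loan | $(F^B,T)$ **a** |
| 2.16 | (I6c) | `F[R]-B-L-TF`; $K$ on $L$ | $(F^T,B)$ **a** |
| 2.17 | (I6e) | `FT-LF` and `F-[R]B-F`; $K$ on $L$ | $(B^K,F)$ (I1c) |
| 2.18 | (I6f) | `F-T-KLF` and `F-[R]B-F` | $(B^K,F)$ (I1c) |

In Case 2.11, $B$ is a shoulder, so $\alpha_R$ is empty or contains $T$. In Cases 2.14, 2.17 and 2.18 we have $\alpha_R\subseteq\{K\}$.

In Case 2.14, invariant (I1f) needs the face $F$ of $[R]$ on loan. If the loan is taken, attach this face as a patch to the face $T$ of $[R]$. That face follows the face $T$ of $A$ in its column, in direction $R$. So the patch lands in the gap at $T$ toward $R$ that (I1e) assumes. ∎

### 7.2 Unfolding Degree-3 Nodes

**Lemma 7.** A tee satisfies (I1) and (I6).

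*Proof.* The open faces are $T,L,B$. The sets $\alpha_R\subseteq\{T,B\}$ and $\alpha_K\subseteq\{T,L,B\}$ are disjoint, and $\alpha_R$ contains no shoulder of $A$. Both $F$ and $K$ are shoulders of $[R]$.

*Invariants (I1a)–(I1e) and (I6b).*

| Case | State | Route | $[R]$ | $[K]$ |
|---|---|---|---|---|
| 3.1 | $(R,T)$, $(R,L)$; $\alpha_R\ne\{T\}$ | `F-[R]B-[K]-{LT}-F` | $(B^F,F)$ **t** | $(B,L)$ **p** |
| 3.2 | same; $\alpha_R=\{T\}$ | `F-[R][K]-{TLB}-F` | $(K^T,F)$ (I1c) | $(R^B,T)$ **a** |
| 3.3 | $(R^T,X)$, any $X$; $B\notin\alpha_R$ | `F[R]-[K]-{TLB}-F` | $(F^T,K)$ (I1c) | $(R,*)$ **f** |
| 3.4 | $(R^T,T)$; $B\in\alpha_R$ | `F[R]-B[K]-LT-F`; or `F[R]-B-L[K]-T-F`, lending $B$ | $(F^T,B)$ **a** | $(B^L,L)$ or $(L^T,T)$ **s** |
| 3.5 | $(R^T,L)$; $\alpha_R=\{T,B\}$ | `F[R]-B[K]-TL-F` | $(F^T,B)$ **a** | $(B^L,T)$ (I1c) |
| 3.6 | $(R^T,L)$; $\alpha_R=\{B\}$ | `F[R]B-[K]-L-F`; $T$ on $L$ | $(B^F,F^T)$ (I6c) | $(B,L)$ **p** |
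| 3.7 | same, if (I6c) does not apply | `F[R]T-[K][R]BL-F` | $[F^T,T^F;B^K,K^T]$ (I6d) | $(R^B,T)$ **a** |
| 3.8 | $(T^R,L)$, $(T^R,B)$ | `FT-[R][K]-{BL}-F` | $(K^B,T)$ **a** | $(R^T,B)$ **a** |
| 3.9 | $(L^T,B)$ | `FL-T-[R][K]-B-F` | $(K^B,T)$ **a** | $(R^T,B)$ **a** |
| 3.10 | $(T,L)$, $(T,B)$; $B\notin\alpha_R$; $[K]$ does not choose $T$ | `F-T[R]-[K]-{LB}-F` | $(T^K,K)$ **t** | $(R,*)$ **f** |
| 3.11 | same, but $[K]$ chooses $T$ | `F-T-[K]-[R]{BL}-F` | $(B^K,K)$ (I0) | $(R,T)$ **f** |
| 3.12 | $(T,B)$; $\alpha_R=\{B\}$ | `F-{TL}-[K]-[R]B-F` | $(B^K,K)$ **t** | $(R,*)$ **f** |

In Cases 3.6 and 3.7, the directions $B,F,T,K$ of $[R]$ play the roles of $R,T,L,B$ in (I6). Case 3.3 includes (I6b). Cases 3.10–3.12 cover (I1d) and (I1e), because there $B$ or $T$, respectively, is not in $\alpha_R$.

*Invariant (I1f), the state $(T^R,R)$.* In Cases 3.14–3.17 we have $\alpha_R=\{T\}$, and hence $\alpha_K\subseteq\{L,B\}$. There the directions $T,F,B,K$ of $[R]$ play the roles of $R,T,L,B$ in (I6).

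| Case | Condition | Route | $[R]$ | $[K]$ |
|---|---|---|---|---|
| 3.13 | $\alpha_R\ne\{T\}$ | `F-[R]{BL}-[K]TF` | $(B^F,F)$ **t** | $(T^R,B)$ or $(T^R,L)$ |
| 3.14 | $[R]$ a bend | `FT-[R]-[K]-{LB}[R]-F` | $[F,B^F;T,K]$ (I6f) | $(R,*)$ **f** |
| 3.15 | $[R]$ a tee; $\alpha_K\ne\{B\}$ | `FT-[R]-[K]L-B-[R]-F` | $[F,B;T,K]$ (I6f) | $(L^T,R)$ (I1b), (I2) |
| 3.16 | $[R]$, $[K]$ tees; $\alpha_K=\{B\}$ | `FT-[R]-[K]B-[R]-F`; $L$ on loan | $[F,B;T,K]$ (I6f) | $(B^L,R)$ (I6b) |
| 3.17 | $[R]$ a tee, $[K]$ a bend; $\alpha_K=\{B\}$ | `FT-[R][K]B-[R]-F`; $L$ on loan; lends $T$ to $[K]$ | $[F,B;T,K^T]$ (I6f) | $(B^L,R^B)$ (I6a) |

In Case 3.13 the child $[K]$, which has shoulder $R$, accepts one of the two states offered:

- If $\alpha_K=\{T,B\}$, this is the last clause of (I3c).
- If $\alpha_K$ is any other set containing $T$, use $(T^R,B)$. This is (I1b), or the state $(T^L,B)$ of (I2) or (I4).
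- If $T\notin\alpha_K$, use $(T^R,L)$. For $\alpha_K=\{B\}$ this is (I1c), and for $\{L,B\}$ it is the state $(L^B,T)$ of (I2). For $\{L\}$ it is (I1g), with the collar formed by the faces $L$ and $B$ of $A$.

*Invariant (I1g), the state $(T^L,R)$.*

| Case | Condition | Route | $[R]$ | $[K]$ |
|---|---|---|---|---|
| 3.18 | $\alpha_R\ne\{T\}$ | `F-[R]BL-[K]TF`; or `F-[R]B-[K]L-TF`, lending $T$ | $(B^F,F)$ **t** | $(T^L,L)$ or $(L^B,B)$ **s** |
| 3.19 | $\alpha_R=\{T\}$, $\alpha_K\ne\{L\}$ | `F-[R]-[K]B-L-TF` | $(F,K)$ **g** | $(B^R,R)$ **t** |
| 3.20 | $\alpha_R=\{T\}$, $\alpha_K=\{L\}$ | `F-[R]-[K]L-TF`; $B$ a patch | $(F,K)$ **g** | $(L^B,R)$ (I1b) |

In Case 3.20, $T$ is not a shoulder of $A$, so there is a collar. Attach the face $B$ to the parent's face $B$. It lands in the cell next to the face $F$ of $[R]$, in direction $B$.

We claim that the column of that face ends there. The box $[R]$ meets its request through (I1e), and in its own directions both $T$ and $B$ are shoulders. So it uses Case 2.14, 3.10 or 3.11. In each of these its faces $T$ and $L$ lie in different columns, which is the claim.

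*Invariants (I6c)–(I6f).* Here $\alpha_R=\emptyset$. Each route gives $[R]$ a simple state, which it accepts by (I0).

| Case | State | Route | $[K]$ |
|---|---|---|---|
| 3.21 | (I6c) | `F[R]-[K]B-L-TF` | $(B^R,R)$ **t** |
| 3.22 | (I6d) | `FT-LF` and `F[R]-[K]BF` | $(B^L,R)$ (I1c), (I2) |
| 3.23 | (I6e) | `FT-LF` and `F-[R][K]-B-F` | $(R^T,B)$ **a** |
| 3.24 | (I6f) | `F-T-[K]-L-F`, and either `F-[R]B-F` or `F-[R]-BF` | $(T,L)$ **p** |

In Case 3.22, $\alpha_K$ is $\{L\}$, $\{T\}$ or $\{T,L\}$. The state of $[K]$ is then $(T^R,L)$ of (I1c), $(L^T,B)$ of (I1c), or $(L^T,B)$ of (I2), respectively. ∎

**Lemma 8.** A box with children $[T],[R]$ satisfies (I2). A box with children $[L],[R]$ satisfies (I3).

*Proof.* For the first box, $\alpha_T\subseteq\{L,K\}$ and $\alpha_R\subseteq\{B,K\}$, and $K$ is in at most one of them.

| Case | State | Route | $[T]$ | $[R]$ |
|---|---|---|---|---|
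| 3.25 | $(T,R)$; $\alpha_T=\{K\}$ | `F-[T]-KL-B-[R]-F` | $(F,K)$ (I1a) | $(F,B)$ (I1a) |
| 3.26 | $(T,R)$; $\alpha_R=\{K\}$ | `F-[T]-L-BK-[R]-F` | $(F,L)$ (I1a) | $(F,K)$ (I1a) |
| 3.27 | $(T,R)$; otherwise | `F-[T]-L-B-[R]-F`; $K$ on $L$ | $(F,L)$ (I1a), (I2) | $(F,B)$ (I1a), (I2) |
| 3.28 | $(T^R,R)$ | 3.26 if $\alpha_R=\{K\}$, else 3.27, without the first dash | $(F^R,L)$ **a** | as in that case |
| 3.29 | $(T,L)$, $(T,B)$ | `F-[T][R]-K-{LB}-F` | $(R^K,F)$ **a** | $(T^F,K)$ **a** |
| 3.30 | $(L^B,T)$ | `F-[T][R]-KB-LF` | $(R^K,F)$ **a** | $(T^F,K)$ **a** |
| 3.31 | $(T^L,L)$, $(T^L,B)$ | `F[T]-[R]-K-{LB}-F` | $(F^L,R)$ **a** | $(T,K)$ **p** |
| 3.32 | $(L^T,B)$; $K\notin\alpha_R$ | `FLK-[T]-[R]B-F` | $(R,K)$ **p** | $(B^K,T)$ (I1b) |
| 3.33 | $(L^T,B)$; $K\in\alpha_R$ | `FL-[T]-[R]K-B-F` | $(L,R)$ (I1a) | $(K^T,T)$ **t** |

For the second box, $\alpha_L,\alpha_R\subseteq\{T,K,B\}$, and neither contains a shoulder of $A$.

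| Case | State | Route | $[R]$ | $[L]$ |
|---|---|---|---|---|
| 3.34 | $(R,L)$ | `F-[R]-{BKT}-[L]-F` | $(F,*)$ **f** | $(F,*)$ **f** |
| 3.35 | $(R^T,L)$ | `F[R]-{BKT}-[L]-F` | $(F^T,B)$ **a** | $(F,*)$ **f** |
| 3.36 | $(R^T,T)$ | `F[R]-BK-[L]T-F`; or `F[R]-B-[L]K-T-F`, lending $T$ | $(F^T,B)$ **a** | $(T^K,K)$ or $(K^B,B)$ **s** |
| 3.37 | $(R,T)$; $T$ or $B$ a shoulder; $B\notin\alpha_L$ | `F-[R]-{BK}-[L]T-F` | **f** if $T$ is a shoulder, else $(F,K)$ **g** | $(T^K,B)$ (I1c) if $\alpha_L=\{K\}$, else $(T^K,K)$ **t** |
| 3.38 | $(R,T)$; $T$ a shoulder; $B\in\alpha_L\cap\alpha_R$ | `F-[R]-B-[L]K-T-F`; lends $T$ to $[L]$ | $(F,B)$ (I1a), (I2) | $(K^B,B)$ (I1f) or **t** |
| 3.39 | $(T^L,R)$; $T$ a shoulder or $B\notin\alpha_R$ | `FT-[L]-{KB}-[R]-F` | **f** if $T$ is a shoulder, else $(F,K)$ **g** | $(T,K)$ **p** |
| 3.40 | $(T^L,B)$; $B\in\alpha_R$ | `FT-[L]-K-[R]B-F` | $(B^K,K)$ **t** | $(T,K)$ **p** |

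Cases 3.34, 3.36, 3.39 and 3.40 give (I3a), and Case 3.37 gives (I3b). Suppose $T$ is a shoulder. Then one of $(R,T)$, $(L,T)$ is accepted by Case 3.37, its mirror image, or Case 3.38. Cases 3.35 and 3.39 give the rest of (I3c). ∎

### 7.3 Unfolding Degree-4 Nodes

**Lemma 9.** Every non-root box of degree four satisfies the invariants.

*Proof. Children $[T],[R],[K]$.* We prove (I2). Here $\alpha_T\subseteq\{L\}$ and $\alpha_R\subseteq\{B\}$, and $\alpha_K\subseteq\{L,B\}$ is disjoint from both.

| Case | State | Route | $[T]$ | $[R]$ | $[K]$ |
|---|---|---|---|---|---|
| 4.1 | $(T,R)$ | `F-[T]L-[K]-B[R]-F` | $(L^F,F)$ **t** | $(B^F,F)$ **t** | $(B,L)$ **p** |
| 4.2 | $(T,L)$, $(T,B)$ | `F-[T]-[R]-[K]-{LB}-F` | $(R,F)$ **p** | $(T,K)$ **p** | $(R,*)$ **f** |
| 4.3 | $(T^L,L)$, $(T^L,B)$ | `F[T]-[R]-[K]-{LB}-F` | $(F^L,R)$ **a** | $(T,K)$ **p** | $(R,*)$ **f** |
| 4.4 | $(T^R,R)$; $\alpha_K\ne\{B\}$ | `F[T]-L[K]-B[R]-F` | $(F^R,L)$ **a** | $(B^F,F)$ **t** | $(L^B,B)$ **t** |
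| 4.5 | $(T^R,R)$; $\alpha_K=\{B\}$ | `F[T]-L-B[K]-[R]-F` | $(F^R,L)$ **a** | $(F,K)$ (I0) | $(B^R,R)$ **t** |
| 4.6 | $(L^T,B)$ | `FL-[T]-[R][K]-B-F` | $(L,R)$ (I1a) | $(K^B,T)$ **a** | $(R^T,B)$ **a** |
| 4.7 | $(L^B,T)$; $\alpha_K\ne\{B\}$ | `F-[T]-[R]B-[K]LF` | $(R,F)$ **p** | $(B^F,T)$ (I1b) | $(L^B,B)$ **t** |
| 4.8 | $(L^B,T)$; $\alpha_K=\{B\}$ | `F-[T]-[R]-[K]B-LF` | $(R,F)$ **p** | $(T,K)$ **p** | $(B^R,R)$ **t** |

*Children $[L],[R],[K]$.* We prove (I3). All three arm sets lie in $\{T,B\}$, and $\alpha_K$ is disjoint from the other two.

| Case | State | Route | $[R]$ | $[L]$ | $[K]$ |
|---|---|---|---|---|---|
| 4.9 | $(R,T)$ | `F-[R]-B-[L]-[K]-T-F` | $(B,F)$ **p** | $(B,K)$ **p** | $(T,L)$ **p** |
| 4.10 | $(R^T,T)$ | `F[R]-B-[L]-[K]-T-F` | $(F^T,B)$ **a** | $(B,K)$ **p** | $(T,L)$ **p** |
| 4.11 | $(T^L,R)$; $\alpha_R\ne\{T\}$ | `FT-[L]-[K]-B[R]-F` | $(B^F,F)$ **t** | $(T,K)$ **p** | $(B,L)$ **p** |
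| 4.12 | $(T^L,R)$; $\alpha_R=\{T\}$ | `FT-[L]-[K]B-[R]-F` | $(B,F)$ **p** | $(T,K)$ **p** | $(B^L,L)$ **t** |
| 4.13 | $(R^T,B)$; $\alpha_R=\emptyset$ | `F[R]-T-[L]-[K]-B-F` | $(F^T,T)$ (I0) | $(T,K)$ **p** | $(B,L)$ **p** |
| 4.14 | $(R^T,L)$; $\alpha_R=\{B\}$ | `F[R]T-[K]-[R]-B-[L]-F` | $[F^T,T^F;B,K]$ (I6e) | $(B,F)$ **p** | $(T,R)$ **p** |

If $T$ is a shoulder then $\alpha_R\subseteq\{B\}$, so Cases 4.13 and 4.14 give the last clause of (I3c). In Case 4.14 the directions of $[R]$ are matched as in Case 3.7.

*Children $[T],[R],[B]$.* We prove (I4). Here $\alpha_T,\alpha_B\subseteq\{L,K\}$ and $\alpha_R\subseteq\{K\}$. If $K\in\alpha_R$, then $K\notin\alpha_T\cup\alpha_B$. In Cases 4.19–4.21, $L$ is a shoulder, so $\alpha_T,\alpha_B\subseteq\{K\}$.

| Case | State | Route | $[T]$ | $[R]$ | $[B]$ |
|---|---|---|---|---|---|
| 4.15 | $(T,R)$ | `F-[T]-{LK}-[B]-[R]-F` | $(F,*)$ **f** | $(F,B)$ **p** | $(R,*)$ **f** |
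| 4.16 | $(T^R,R)$ | `F[T]-{LK}-[B]-[R]-F` | $(F^R,L)$ **a** | $(F,B)$ **p** | $(R,*)$ **f** |
| 4.17 | $(R^T,T)$ | `F-[T]-{LK}-[B]-[R]F` | $(F,*)$ **f** | $(F^T,B)$ **a** | $(R,*)$ **f** |
| 4.18 | $(T^L,B)$ | `F[T]-[R]{KL}-[B]-F` | $(F^L,R)$ **a** | $(K^T,T)$ **t** | $(F,*)$ **f** |
| 4.19 | $(T,L)$ | `F-[T]-K[R]-[B]L-F` | $(F,K)$ (I1a) | $(K^B,B)$ **t** | $(L^K,R)$ (I1c) |
| 4.20 | $(T^L,L)$; $\alpha_T=\emptyset$ | `F[T]-K[R]-[B]L-F` | $(F^L,K)$ (I0) | $(K^B,B)$ **t** | $(L^K,R)$ (I1c) |
| 4.21 | $(T^L,L)$; $\alpha_T=\{K\}$ | `F[T]-[R]-[B]K-L-F` | $(F^L,R)$ **a** | $(T,B)$ (I0) | $(K^R,R)$ **t** |
| 4.22 | $(L^T,B)$; $\alpha_R=\emptyset$ | `FLK-[T]-[R][B]-F` | $(R,K)$ **p** | $(B^F,T)$ (I0) | $(R^K,F)$ **a** |
| 4.23 | $(L^T,B)$; $\alpha_R=\{K\}$ | `FL-[T]-[R]-K[B]-F` | $(L,R)$ (I1a) | $(T,K)$ (I1a) | $(K^L,F)$ (I1c) |

These three tables cover all the required states. ∎

### 7.4 Unfolding Degree-5 and Degree-6 Nodes

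**Lemma 10.** Every non-root box of degree five or six satisfies the invariants.

*Proof.* Each child has at least three shoulders. So every horizontal state on two adjacent edges is plain for it.

With children $[T],[R],[B],[K]$, we have $\alpha_R=\emptyset$, and the other arm sets lie in $\{L\}$. The following routes give (I4). The last column lists the children whose states are not plain.

| Case | State | Route | Other states |
|---|---|---|---|
| 5.1 | $(T,R)$ | `F-[T]-L-[B]-[K]-[R]-F` | $[R]$: (I0) |
| 5.2 | $(T^R,R)$ | `F[T]-L-[B]-[K]-[R]-F` | $[T]$: $(F^R,L)$ **a**; $[R]$: (I0) |
| 5.3 | $(R^T,T)$ | `F-[T]-L-[B]-[K]-[R]F` | $[R]$: (I0) |
| 5.4 | $(T^L,B)$ | `F[T]-[R]-[K]-L[B]-F` | $[T]$: $(F^L,R)$ **a**; $[K]$: $(R,L)$ (I1a); $[B]$: $(L^F,F)$ **t** |
| 5.5 | $(T,L)$ | `F-[T]-[R]-[B]-[K]-L-F` | $[R]$: (I0) |
| 5.6 | $(T^L,L)$ | `F[T]-[R]-[B]-[K]-L-F` | $[T]$: $(F^L,R)$ **a**; $[R]$: (I0) |
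| 5.7 | $(L^T,B)$ | `FL-[T]-[K]-[R]-[B]-F` | none |

With four arms, use `F-[T]-[L]-K-[R]-[B]-F` for $(T,B)$. All four side children get plain states. For $(T^R,B)$, omit the first dash, so that $[T]$ gets the away state $(F^R,L)$. In degree six replace `K` by `[K]`, which has no arms. This proves (I5). ∎

### 7.5 Placing the Patches

**Lemma 11.** No two patches land in the same cell.

*Proof.* Patches arise only in Cases 2.14 and 3.20. Invariant (I1e), which leads to Case 2.14, is requested only through the tag **g**. So every patch belongs to a box $A$ as in Lemma 3, and to the link between the parent's face $R$ and the face $F$ of $[R]$.

A patch from Case 2.14 lies beyond the outer face of this link, toward the second lane of $A$. Call it *outer*. A patch from Case 3.20 lies beyond the inner face, on the opposite side. Call it *inner*. A link has at most one patch of each kind, and the two extend different columns.

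Suppose two patches share a cell. They then lie beyond the same end face $X$ of a column, and belong to two links on opposite edges of $X$. Let $C$ be the box with face $X$. The link of an inner patch lies on the neck of $C$, and the link of an outer patch lies on the neck of a child of $C$. So at least one of the two patches is outer.

If the other is inner, $C$ is a tee handled by Case 3.10 or 3.11. The second lane of its child $[K]$ is on the side of the arm of $C$, and so is the outer patch. The inner patch is on the opposite side, a contradiction.

If both are outer, two opposite children of $C$ are joined through $X$. Their second lanes both lie on the face of $C$ next to $X$ on the side of the shared cell, so they are joined through that face too. The two subtrees then form a closed chain that misses the root, again a contradiction. ∎

This completes the proof of Theorem 1.

## 8 Complete Unfolding Example

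Take a box $a$ with the root $i$ in front, a leaf $j$ behind, and a box $e$ on its right. Let $e$ have leaves $n$ above and $s$ below. The junctions $a$ and $e$ are adjacent, so this tree is not well-separated. In this section all directions are those of $a$.

The root uses Case 1.1 and gives $a$ the state $(R,L)$. By Case 3.1, $j$ gets $(B,L)$ and $e$ gets $(B^F,F)$. Box $e$ uses the first route of Case 3.36. The leaves $j,n,s$ use Cases 1.2, 1.4 and 1.5. The 26 faces form the net below, where `Fe` is the front face of $e$ and dashes are links.

```
               Ln
               Kn   Ke - Ks
          Tn - Rn - Re   Rs - Bs
Ti        Fn                  Fs - Ls        Rj
Fi - Ri - Fe                       Ba - Bj - Kj - Tj   Ta
Bi                                                Lj - La - Li
```

## 9 Conclusion

Every polycube tree has an edge unfolding, and the net can be taken to be column-convex. This settles the tree case of the polycube edge-unfolding problem. The problem for general polycubes remains open, since our recursion depends on necks with four edges.

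The boxes need to be congruent cubes only for the patches of Cases 2.14 and 3.20. Eliminating those patches would extend the theorem to trees of boxes with arbitrary side lengths.
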